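\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RC}{\mathcal{RC}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\rv}{{\rm v}}
\newcommand{\N}{\nabla}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Exponential integrability of torsion]{Exponential integrability of torsion under generalized Ricci curvature bounds}
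\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Naber and Streets bounded the form $H$ in $L^4$ and $\N H$ in $L^2$ on noncollapsed manifolds with bounded generalized Ricci curvature. We bound $e^{c|H|^2}$ in $L^1$ and $\N H$ in every $L^q$, $q<4$, and we bound $H$ pointwise on generalized Einstein manifolds. One coefficient of the system, which is absent in the case of the Bismut connection, is required to vanish. For the Bismut connection the estimate of $H$ needs no noncollapsing hypothesis and has the optimal dependence on volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq2$, be a complete connected Riemannian manifold. A closed three-form $H$ is the torsion of a unique metric connection, the Bismut connection. The Ricci tensor of this connection has symmetric part $\Ric-\frac14H^2$, where $H^2(X,Y)=\IP{X\hook H,Y\hook H}$, and its skew part is a multiple of $d^*H$. Motivated by supergravity, Fu, Naber and Streets \cite{FNS} considered more generally a sum $H=\sum_{j=1}^nH_j$ of forms $H_j\in\Lambda^j$, and the \emph{generalized Ricci tensor}
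\[
\RC=\big(E,\ dH+Q_1(H),\ d^*H+Q_2(H)\big),\qquad E=\Ric-\tfrac14H^2 .
\]
Here $Q=(Q_1,Q_2)$ is a fixed pair of $O(n)$-equivariant homogeneous quadratic maps on forms. This covers all quadratic expressions built from the metric, interior product and wedge product. We write $|\RC|$ for the sum of the norms of the three entries, and call $(g,H)$ \emph{generalized Einstein} if $\RC=0$. We leave out a component of degree zero, since it does not enter $H^2$ and so cannot be estimated.

Extending the theorems of Cheeger--Naber \cite{CN} and Jiang--Naber \cite{JN}, it is shown in \cite{FNS} that under the hypotheses $|\RC|\leq n-1$ and $\Vol(B_1(p))\geq\rv>0$, limit spaces are regular off a set of codimension four, and
\begin{equation}\label{e:FNS}
\fint_{B_1(p)}\big(|\Rm|^2+|H|^4+|\N H|^2\big)\leq C .
\end{equation}
The exponents in \eqref{e:FNS} are those one would expect if $H$ concentrated along the singular set at the same rate as the curvature. We show that it does not. We begin with $Q=0$, which includes the Bismut connection with $k=3$ below. Set $\hat E=E-\frac12(\tr E)g$.

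\begin{thm}\label{t:linear}
There are $c(n),C(n)>0$ with the following property. Let $Q=0$, let $2\leq k\leq n$, and suppose that $(M^n,g,H)$ satisfies $|\RC|\leq n-1$ and $H_j=0$ for $1<j<k$. Then for every $p\in M$, with $V=\Vol(B_1(p))$,
\begin{equation}\label{e:linear}
\fint_{B_1(p)}e^{c|H|^2}\leq\exp\big(CV^{-2/k}\big).
\end{equation}
Moreover,
\begin{equation}\label{e:linearsup}
\sup_{B_1(p)}|H|\leq CV^{-1/k}
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item $|\dv\hat E|\leq n-1$, for instance if $(g,H)$ is generalized Einstein;
\item only the degrees $1$, $n-1$, $n$ occur in $H$, for instance if $H\in\Lambda^3$ and $n\leq4$.
\end{enumerate}
\end{thm}

The power of $V$ in both estimates is optimal for all $n$ and $k$. The proof is effective and uses no structure theory of limit spaces. By (2), a noncollapsed four-manifold with bounded Bismut Ricci curvature has bounded Ricci curvature in the classical sense.

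For general $Q$ we need one algebraic condition. If $\theta$ is a one-form, equivariance forces $Q_2(\theta)=a|\theta|^2$ for a constant $a$.

\begin{defn}
A structure $(M^n,g,H)$ is \emph{admissible} if $H_1\equiv0$ or $a=0$.
\end{defn}

Thus $Q$ is arbitrary when $H$ has no one-form component, and otherwise only the term $|H_1|^2$ in the equation for $d^*H_1$ is excluded. Below, $r_h$ is the $C^1$ harmonic radius of \cite[Definition 2.2]{FNS}, truncated at $1$.

\begin{thm}\label{t:general}
Let $(M^n,g,H)$ be admissible, with $|\RC|\leq n-1$ and $\Vol(B_1(p))\geq\rv>0$. With constants depending only on $n,\rv,Q$ and, where indicated, $q$, we have:
\begin{enumerate}
\item $\fint_{B_1(p)}e^{c|H|^2}\leq C$. In particular $H$ and $\Ric$ are bounded in every $L^q$, $q<\infty$.
\item $\fint_{B_1(p)}|\N H|^q\leq C_q$ for every $0<q<4$.
\item $|H|^2\leq C\log(2/r_h)$ on $B_1(p)$.
\item If also $|\dv\hat E|\leq n-1$, then $\sup_{B_1(p)}|H|\leq C$.
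\end{enumerate}
\end{thm}

Item (2) fails for every $q>4$. The estimates also give rigidity. In \cite[Corollary 1.4]{FNS} it is proved that $H$ vanishes on a Bismut Ricci flat four-manifold of maximal volume growth. We extend this to all dimensions and all admissible systems.

\begin{cor}\label{c:rigidity}
Let $(M^n,g,H)$ be a complete generalized Einstein structure.
\begin{enumerate}
\item If it is admissible and has Euclidean volume growth, then $H\equiv0$ and $g$ is Ricci flat.
\item If $Q=0$ and $k$ is as in Theorem \ref{t:linear}, then $|H(p)|^k\Vol(B_R(p))\leq C(n)R^{n-k}$ for all $p$ and $R$.
\end{enumerate}
\end{cor}

Several ideas come from earlier work. It is known that a Bismut Ricci flat metric has constant scalar curvature, equivalently constant $|H|$ (cf.\ \cite{Lee}). Our starting point is a stable version of this fact. It combines the Bianchi identity with the Bochner formula, as in the almost-Schur lemma of De Lellis--Topping \cite{DT}. The sharp power of the volume comes from averaging over the geodesic flow, a device used by Kong--Zhu \cite{KZ}. For exact solutions with $H\in\Lambda^3$ and $Q=0$, part (1) of the corollary already follows from the constancy of $|H|$ and the solution of Gromov's volume growth conjecture \cite{An,Ge,KZ} (see also \cite{Ko}), which gives growth $R^{n-2}$ when $H\ne0$. Those theorems assume a pointwise positive lower curvature bound, which is not available when $\RC$ is only bounded or $Q\neq0$.

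Three questions are left open. We do not know whether $H$ is always pointwise bounded when $\RC$ is merely bounded, even for three-forms with $n\geq5$. We also do not decide the endpoint $q=4$ in Theorem \ref{t:general}(2), or whether admissibility is necessary.

\section{Oscillation and volume estimates}

We use the inner product on forms for which the $e^{i_1}\wedge\dots\wedge e^{i_j}$, $i_1<\dots<i_j$, are orthonormal. Other conventions amount to multiplying each $H_j$ by a constant. The rescaling $(g,H_j)\mapsto(\lambda^2g,\lambda^{j-1}H_j)$ divides $|H|$ by $\lambda$ and $|\RC|$ by $\lambda^2$. Throughout,
\[
\theta=H_1,\qquad u=\sum_{j}(j-1)|H_j|^2,
\]
so that $|H-\theta|^2\leq u\leq(n-1)|H|^2$. For a ball $B$ we write
\[
f_B=\fint_Bf,\qquad \|f\|_{q,B}=\Big(\fint_B|f|^q\Big)^{1/q},\qquad \osc(f,B)=\fint_B|f-f_B|.
\]
The bound $|\RC|\leq n-1$ gives
\begin{equation}\label{e:lower}
\Ric\geq\tfrac14H^2-(n-1)g\geq-(n-1)g.
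\end{equation}
On balls of bounded radius we therefore have volume doubling, the $L^1$ and $L^2$ Poincar\'e inequalities \cite{Bu}, and the averaged Sobolev inequality of dimension $\max\{n,3\}$ \cite{SC}, all with dimensional constants. Doubling implies the John--Nirenberg inequality \cite[Chapter 3]{BB}: if $r\leq1$ and $\osc(f,B')\leq K$ for all balls $B'$ with center in $B_{10r}(x)$ and radius at most $10r$, then
\begin{equation}\label{e:JN}
\fint_{B_r(x)}\exp\big(c(n)K^{-1}|f-f_{B_r(x)}|\big)\leq C(n).
\end{equation}

\subsection{The Bianchi identity}

\begin{lemma}\label{l:bianchi}
Set $J(X)=\IP{d^*H,X\hook H}+\IP{X\hook dH,H}$. Then
\begin{equation}\label{e:bianchi}
du=8\dv\hat E-2J .
\end{equation}
There is an $O(n)$-equivariant cubic map $J_Q$, vanishing when $Q=0$, such that $|\RC|\leq\Lambda$ implies $|J-J_Q(H)|\leq C\Lambda|H|$. If in addition the structure is admissible, then
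\begin{equation}\label{e:adm}
|J_Q(H)|\leq Cu|H|,\qquad |d\theta|+|d^*\theta|\leq C\big(\Lambda+|H|\sqrt u\big),
\end{equation}
where $C=C(n,Q)$.
\end{lemma}

\begin{proof}
For a $j$-form $\alpha$ and an orthonormal frame $e_i$,
\begin{align*}
(\dv\alpha^2)(X)&=\sum_i\IP{e_i\hook\N_i\alpha,X\hook\alpha}+\sum_i\IP{\alpha,e^i\wedge(X\hook\N_i\alpha)}\\
&=-\IP{d^*\alpha,X\hook\alpha}+\IP{\alpha,\N_X\alpha-X\hook d\alpha}.
\end{align*}
Summing over degrees gives $\dv H^2=\frac12d|H|^2-J$. Also $\tr H^2=\sum_jj|H_j|^2=|H|^2+u$. Substituting $\Ric=E+\frac14H^2$ into $\dv\Ric=\frac12d\Scal$ yields \eqref{e:bianchi}. Define $J_Q$ by replacing $dH$ and $d^*H$ in $J$ with $-Q_1(H)$ and $-Q_2(H)$. The bound on $J-J_Q(H)$ is then clear.

If $\theta\equiv0$, then \eqref{e:adm} is immediate. Suppose $a=0$, and choose the frame at a point so that $\theta$ is a multiple of $e^1$. Every matrix $\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$ with $\epsilon_i=\pm1$ sends $\theta$ to $\pm\theta$, and hence fixes $Q_1(\theta)$ and $Q_2(\theta)$. So these are scalars, and $Q_2(\theta)=0$. This proves the second inequality, and shows that $J_Q(\theta)=0$.

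Now expand $J_Q(\theta+H')$, where $H'=H-\theta$, and consider the term which is quadratic in $\theta$ and linear in $H'$. By equivariance, its value on $H'=e^I$ and $X=e_l$ is unchanged on multiplication by $\epsilon_l\prod_{i\in I}\epsilon_i$. As $|I|\geq2$, this sign can be made $-1$, so the term vanishes. The remaining terms are bounded by $C|H'|^2|H|\leq Cu|H|$.
\end{proof}

\subsection{Estimates for one-forms}
The function $u$ does not control $\theta$. For this component we use the Bochner formula, which on one-forms involves only the Ricci tensor.

\begin{lemma}\label{l:oneform}
Let $\alpha$ be a one-form and $D=|d\alpha|+|d^*\alpha|$. For compactly supported Lipschitz $\phi\geq0$,
\begin{equation}\label{e:cacc}
\int\phi^4\big(\tfrac12|\N\alpha|^2+\Ric(\alpha,\alpha)\big)\leq C\int\big(\phi^4D^2+\phi^2|\N\phi|^2|\alpha|^2\big).
\end{equation}
If $\Ric\geq-(n-1)r^{-2}g$, then
\begin{equation}\label{e:moser}
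\sup_{B_r(x)}|\alpha|\leq C(n)\big(\|\alpha\|_{2,B_{2r}(x)}+r\|D\|_{2n,B_{2r}(x)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Pair the identity $(dd^*+d^*d)\alpha=\N^*\N\alpha+\Ric(\alpha)$ with $\psi\alpha$, where $\psi\geq0$ has compact support. This gives
\begin{equation}\label{e:weitz}
\int\psi\big(|\N\alpha|^2+\Ric(\alpha,\alpha)\big)+\tfrac12\int\IP{\N\psi,\N|\alpha|^2}\leq\int\big(\psi D^2+D|\alpha||\N\psi|\big).
\end{equation}
Taking $\psi=\phi^4$ and using Young's inequality proves \eqref{e:cacc}.

For \eqref{e:moser}, rescale so that $r=1$. Take $\kappa>\|D\|_{2n,B_2(x)}$, and put $w=|\alpha|^2+\kappa^2$ and $b=D/\kappa$. By \eqref{e:weitz},
\[
\tfrac12\int\IP{\N\psi,\N w}\leq\int\big((n-1+b^2)w\psi+bw|\N\psi|\big),\qquad\|b\|_{2n,B_2(x)}\leq1 .
\]
Since $2n>\max\{n,3\}$, Moser iteration applies to this linear inequality and gives $\sup_{B_1(x)}w\leq C(n)w_{B_2(x)}$. Now let $\kappa$ decrease to $\|D\|_{2n,B_2(x)}$.
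\end{proof}

\subsection{An oscillation estimate}
The term $\dv\hat E$ in \eqref{e:bianchi} is controlled only as a distribution. We handle it with the following inequality of Ne\v cas type, whose constant does not degenerate under collapse.

\begin{prop}\label{p:osc}
Let $\Ric\geq-(n-1)g$ and $r\leq4$. If a smooth function $f$, symmetric two-tensor $S$ and one-form $Y$ satisfy $df=\dv S+Y$, then
\[
\osc(f,B_r(x))\leq C(n)\big(\|S\|_{2,B_{4r}(x)}+r\|Y\|_{2,B_{4r}(x)}\big).
\]
\end{prop}

\begin{proof}
Rescale so that $r=1$ and $\Ric\geq-16(n-1)g$. All balls are centered at $x$. Write $\|\cdot\|$ for the norm of $L^2(M)$, and set $A^2=\int_{B_4}(|S|^2+|Y|^2)$. Choose $\chi\in C_c^\infty(B_4)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_3$. Let $w\in L^2(M)\cap C^\infty(M)$ solve
\[
(1-\Delta)w=-\dv\big(\dv(\chi S)+\chi Y\big).
\]
For $\zeta\in C_c^\infty(M)$ the integrated Bochner formula gives $\|\N^2\zeta\|+\|\N\zeta\|\leq C\|(1-\Delta)\zeta\|$. Hence
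\[
\Big|\int w(1-\Delta)\zeta\Big|=\Big|\int\chi\big(Y(\N\zeta)-\IP{S,\N^2\zeta}\big)\Big|\leq CA\|(1-\Delta)\zeta\|.
\]
By completeness $(1-\Delta)C_c^\infty(M)$ is dense in $L^2(M)$, so $\|w\|\leq CA$.

The function $h=f-w$ satisfies $\Delta h=-w$ on $B_3$. Take a cutoff $\phi$ supported in $B_3$, with $\phi=1$ on $B_2$ and $|\N\phi|\leq2$, and put $Z=\phi^2\N h$. Applying \eqref{e:cacc} to $\alpha=dh$ gives
\[
\|Z\|+\|\N Z\|\leq C(\|\phi\N h\|+A).
\]
Now use the equation for $df$ a second time:
\[
\|\phi\N h\|^2=\int(df-dw)(Z)=\int\big(-\IP{S,\N Z}+Y(Z)+w\dv Z\big)\leq CA(\|\phi\N h\|+A).
\]
Thus $\|\phi\N h\|\leq CA$. The Poincar\'e inequality for $h$, the bound on $w$, and doubling complete the proof.
\end{proof}

\subsection{A volume inequality}
A large $k$-form makes $k$ eigenvalues of the Ricci tensor large, which leaves few directions for minimizing geodesics. Compare the averaging argument of \cite{KZ}.

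\begin{prop}\label{p:volume}
Suppose that \eqref{e:lower} holds and that $H_j=0$ for $1<j<k$. Then
\[
\Vol(B_1(p))\leq C(n)\fint_{B_2(p)}(1+u)^{-k/2}.
\]
\end{prop}

\begin{proof}
Let $\mathcal L$ be the Liouville measure on $TM$, which is invariant under the geodesic flow $\Phi_t$. Let $\mathcal G\subset TM$ be the set of initial velocities of minimizing geodesics $\gamma:[0,1]\to M$ with both endpoints in $B_1(p)$. These have speed at most $2$ and stay in $B_2(p)$. By Bishop's inequality the Jacobian of the exponential map at these vectors is at most $C$, so
\[
\Vol(B_1(p))^2\leq C\mathcal L(\mathcal G).
\]
For each such $\gamma$, the second variation formula gives $\int_0^1\sin^2(\pi t)\Ric(\dot\gamma,\dot\gamma)\,dt\leq(n-1)\pi^2/2$. By \eqref{e:lower} we get $\int_{1/4}^{3/4}|\dot\gamma\hook H|^2dt\leq C_0(n)$. So for a set of times of measure at least $1/4$, the vector $\dot\gamma(t)$ lies in
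\[
\mathcal T=\{\xi\in T_yM:\ y\in B_2(p),\ |\xi|\leq2,\ |\xi\hook H|^2\leq4C_0\}.
\]
By Fubini's theorem and invariance,
\[
\tfrac14\mathcal L(\mathcal G)\leq\int_0^1\mathcal L(\mathcal G\cap\Phi_t^{-1}\mathcal T)\,dt\leq\mathcal L(\mathcal T).
\]

It remains to measure the fibers of $\mathcal T$. At each point there is $j\geq k$ with $|H_j|^2\geq u/n^2$. The tensor $H_j^2$ has trace $j|H_j|^2$ and eigenvalues in $[0,|H_j|^2]$. Its $j$ largest eigenvalues are therefore at least $|H_j|^2/n$. As $H^2\geq H_j^2$, the fiber has Lebesgue measure at most $C(1+u)^{-k/2}$. We conclude by integrating and using $\Vol(B_2(p))\leq C\Vol(B_1(p))$.
\end{proof}

\section{The sharp estimate for $Q=0$}

In this section all constants depend only on $n$. We show that $u$ stays close to its mean on $B_1(p)$, and then bound the mean by Proposition \ref{p:volume}.

\begin{proof}[Proof of Theorem \ref{t:linear}]
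We have $|d\theta|+|d^*\theta|\leq C$ and, by \eqref{e:lower}, $\Ric(\theta,\theta)\geq\frac14|\theta|^4-(n-1)|\theta|^2$. Then \eqref{e:cacc} and Young's inequality give $\|\theta\|_{4,B_2(x)}\leq C$ for every $x$. By \eqref{e:moser},
\begin{equation}\label{e:theta}
|\theta|\leq C,\qquad |H|^2\leq u+C\qquad\text{on }M.
\end{equation}
Hence $|J|\leq C(1+\sqrt u)$. Applying Proposition \ref{p:osc} to \eqref{e:bianchi} gives
\begin{equation}\label{e:osc1}
\osc(u,B_r(x))\leq C\big(1+r\sqrt{u_{B_{4r}(x)}}\big),\qquad x\in M,\quad r\leq4 .
\end{equation}
Set $m=u_{B_1(p)}$ and $\mu=\sqrt{1+m}$.

\medskip
\noindent\textbf{Claim 1:} $u_{B_{16}(p)}\leq C\mu^2$.
\medskip

Let $I(\rho)=V^{-1}\int_{B_\rho(p)}u$. Fix $16\leq\rho<\rho'\leq17$ and put $\delta=(\rho'-\rho)/10$. By volume comparison, $u_{B_\delta(p)}\leq C\delta^{-n}m$, and $u_{B_{8\delta}(y)}\leq C\delta^{-n}I(\rho')$ for $y\in B_\rho(p)$. Given $x\in B_\rho(p)$, divide a minimizing geodesic from $p$ to $x$ into at most $C/\delta$ segments of length at most $\delta$. Comparing the averages on consecutive $\delta$-balls by \eqref{e:osc1} with $r=2\delta$, we find
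\[
u_{B_\delta(x)}\leq C\delta^{-n}\big(\mu^2+\sqrt{I(\rho')}\big).
\]
Cover $B_\rho(p)$ by such balls with bounded overlap. Young's inequality gives
\[
I(\rho)\leq\tfrac12I(\rho')+C(\rho'-\rho)^{-2n}\mu^2 .
\]
Iterate along $\rho_l=17-\beta^l$, $l\geq0$, where $\beta^{2n}=3/4$. Since $I(17)<\infty$, this proves the claim.

\medskip
\noindent\textbf{Claim 2:} For $x\in B_3(p)$ and $r\leq1$,
\begin{equation}\label{e:osc2}
\osc(u,B_r(x))\leq C(1+r\mu),\qquad |u_{B_r(x)}-m|\leq C\big(\mu+\log(1/r)\big).
\end{equation}

Let $a_l=u_{B_{2^{-l}}(x)}$. By Claim 1, $a_{-2},a_{-1},a_0\leq C\mu^2$. By \eqref{e:osc1},
\[
|a_{l+1}-a_l|\leq C(1+2^{-l}\sqrt{a_{l-2}}),\qquad l\geq0 .
\]
So $b_l=1+\max_{-2\leq i\leq l}a_i$ satisfies $b_{l+1}\leq b_l+C\sqrt{b_l}$, and hence $\sqrt{b_l}\leq C(\mu+l)$ for $l\geq0$. Inserting this in \eqref{e:osc1} proves the first inequality. Claim 1 and \eqref{e:osc1} also give $|a_0-m|\leq C\osc(u,B_4(p))\leq C\mu$. Summing the first inequality over dyadic scales now proves the second.

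\medskip
Cover $B_2(p)$ with bounded overlap by balls of radius $(10\mu)^{-1}$ centered in $B_2(p)$. By \eqref{e:osc2}, on each of them \eqref{e:JN} applies with $K=C$, and the average of $u$ is within $C\mu$ of $m$. Therefore
\begin{equation}\label{e:conc}
\fint_{B_2(p)}e^{c|u-m|}\leq e^{C\mu}.
\end{equation}
In particular the set $\{u<m/2\}$ occupies at most a fraction $e^{C\mu-cm/2}\leq C'\mu^{-k}$ of $B_2(p)$. Proposition \ref{p:volume} then gives $V\leq C\mu^{-k}$, that is,
\begin{equation}\label{e:mu}
\mu\leq CV^{-1/k}.
\end{equation}
Together, \eqref{e:theta}, \eqref{e:conc} and \eqref{e:mu} prove \eqref{e:linear}.

In case (1), \eqref{e:bianchi} gives $|du|\leq C(1+\sqrt u)$. So $\sqrt{1+u}$ is $C$-Lipschitz, and \eqref{e:linearsup} follows from \eqref{e:theta} and \eqref{e:mu}.

In case (2), note that $\|H\|_{2,B_2(p)}\leq C\mu$ by Claim 1. The function $|H_n|$ is $C$-Lipschitz because $d^*H_n$ is bounded. We bound $H_{n-1}$ by applying \eqref{e:moser} to $\star H_{n-1}$. If $M$ is not orientable, this one-form takes values in the flat orientation line bundle, which does not affect the proof of Lemma \ref{l:oneform}. Hence $\sup_{B_1(p)}|H|\leq C\mu$.
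\end{proof}

\section{Estimates for general $Q$}

In this section we prove Theorem \ref{t:general}. Constants may depend on $n,\rv,Q$. The cubic term in \eqref{e:bianchi} is critical for scaling, so the previous argument does not apply directly. The proof has three steps.
\begin{enumerate}
\item We show that $H$ vanishes on any cone which arises as a blowup limit. Hence on every blowup limit $|H|=o(1/R)$ on average at scale $R\to\infty$.
\item On a blowup limit we have $|\N u|\leq Cu|H|$. If $u\not\equiv0$, it must then decay more slowly than any power of $R$, which is impossible.
\item We define a scale below which the cubic term is harmless. Point picking and the second step bound this scale from below.
\end{enumerate}

\subsection{Preliminaries on limit spaces}
We use the following part of the regularity theory of \cite{FNS}; see Lemmas 2.4, 2.6 and 2.7, Corollary 2.8, and the proof of Theorem 3.14 there. We do not need \eqref{e:FNS}.

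\begin{thm}[\cite{FNS}]\label{t:input}
Suppose $|\RC|\leq n-1$ and $\Vol(B_1(p))\geq\rv$. Then $|H|\leq C/r_h$, and for all $\eta,r\in(0,1)$,
\begin{equation}\label{e:rh}
\Vol\{x\in B_1(p):r_h(x)\leq r\}\leq C_\eta r^{4-\eta}.
\end{equation}
In a pointed Gromov--Hausdorff limit of such manifolds, the set $\cR$ of points with Euclidean tangent cones is open. Near each point of $\cR$ the harmonic radii are bounded below, and the metrics subconverge in $C^{1,\alpha}$.
\end{thm}

\begin{rmk}
The scaling argument for cones in \cite[Proposition 3.1]{FNS} does not detect a one-form component, since $\theta\otimes\theta$ can be dilation invariant. This does not affect Theorem \ref{t:input}, for which that proposition is needed only on $\mathbb R^{n-3}\times C(\Sigma^2)$. There $\Ric_\Sigma=g_\Sigma+\frac14\theta\otimes\theta$ is pure trace, so $\theta=0$. We treat the cones we need in Lemma \ref{l:cone}.
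\end{rmk}

For $r=r_h(x)/4$ and $s>n$, the interior estimate for $d+d^*$ in harmonic coordinates gives
\begin{equation}\label{e:elliptic}
\sup_{B_r(x)}|H|+r\|\N H\|_{s,B_r(x)}\leq C_s\big(\|H\|_{s,B_{2r}(x)}+r+r\|H\|^2_{2s,B_{2r}(x)}\big).
\end{equation}
Since $r_h$ is $2$-Lipschitz, Fubini's theorem gives, for $f\geq0$,
\begin{equation}\label{e:fubini}
\int_{B_1(p)}f\leq C\int_{B_2(p)}\Big(\fint_{B_{r_h(x)/4}(x)}f\Big)dx .
\end{equation}
Combining these with Theorem \ref{t:input}, we get
\begin{equation}\label{e:apriori}
\int_{B_1(p)}\big(|H|^3+|\N H|^{3/2}\big)\leq C\int_{B_2(p)}r_h^{-3}\leq C.
\end{equation}

\begin{defn}
A \emph{blowup limit} is a pointed Gromov--Hausdorff limit $(X,x)$ of admissible structures $(M_i^n,g_i,H^{(i)},x_i)$, with $Q$ fixed, such that $\sup|\RC_{M_i}|\to0$ and $\liminf_i\Vol(B_R(x_i))\geq\rv R^n$ for all $R>0$.
\end{defn}

By Cheeger--Colding theory \cite{CC0,CC1,CC3}, the volume measures converge, $X$ is doubling, and its tangent cones at infinity are metric cones. Moreover, Lipschitz functions on $X$ satisfy
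\begin{equation}\label{e:poincare}
\osc(f,B_R)\leq CR\|\N f\|_{2,B_{3R}},\qquad R>0,
\end{equation}
where $B_R=B_R(x)$. Write $\cS=X\setminus\cR$. After passing to a subsequence we also have the following.
\begin{enumerate}
\item[(i)] By \eqref{e:elliptic}, $H^{(i)}$ converges locally uniformly on $\cR$ to a form $H$. The limit is generalized Einstein, hence smooth by elliptic regularity in harmonic coordinates. In particular $du=-2J_Q(H)$ on $\cR$.
\item[(ii)] By \eqref{e:apriori} and scaling, $\|H\|_{3,B_R}\leq C/R$, both on $X$ and on $M_i$ for large $i$, and $\N H\in L^{3/2}(B_R)$. By uniform integrability, the integrals of $|H^{(i)}|^2$ and $u^{(i)}$ over $B_R(x_i)$ converge to those of $|H|^2$ and $u$.
\item[(iii)] By \eqref{e:rh}, the $\delta$-neighborhood of $\cS$ has volume $O(\delta^{7/2})$ in each ball. Cutting off in the distance to $\cS$ gives Lipschitz functions $0\leq\chi_\delta\leq1$ which vanish near $\cS$, with $\chi_\delta\to1$ on $\cR$ and $\int_{B_R}|\N\chi_\delta|^3\to0$ as $\delta\to0$.
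\end{enumerate}

\subsection{Rigidity of blowup limits}

\begin{lemma}\label{l:cone}
If a blowup limit is a metric cone, then $H\equiv0$ on $\cR$.
\end{lemma}

\begin{proof}
The set $\cR$ is dilation invariant. Away from the vertex it is a smooth cone $d\rho^2+\rho^2g_\Sigma$ over a possibly incomplete manifold $\Sigma$. If $n=2$ it is flat and there is nothing to prove, so let $n\geq3$.

Since $\Ric(\partial_\rho,\partial_\rho)=0$, we have $\partial_\rho\hook H=0$. Thus $H$, and with it $J_Q(H)$, is fixed by the reflection $\partial_\rho\mapsto-\partial_\rho$ of each tangent space. By (i), $\partial_\rho u=0$. On the other hand $4\Scal=|H|^2+u$ is homogeneous of degree $-2$. Letting $\rho\to\infty$ along a ray shows that $u\equiv0$.

So $H=\theta$, the function $|\theta|$ is homogeneous of degree $-1$, and $\theta$ is closed and coclosed by \eqref{e:adm}. The Bochner formula and Kato's inequality give $\Delta|\theta|\geq\frac14|\theta|^3$ weakly on $\cR$. Test this with $\psi(\rho)\chi_\delta$, where $0\leq\psi\in C_c^\infty(0,\infty)$. The term containing $\N\chi_\delta$ tends to zero by (ii), (iii) and H\"older's inequality. We obtain
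\[
\frac14\int|\theta|^3\psi\leq-\int\psi'\,\partial_\rho|\theta|=\Big(\int_{\{\rho=1\}}|\theta|\Big)\int_0^\infty\psi'\rho^{n-3}d\rho .
\]
The last integral equals $-(n-3)\int_0^\infty\psi\rho^{n-4}d\rho\leq0$. Hence $\theta\equiv0$.
\end{proof}

\begin{prop}\label{p:liouville}
On every blowup limit, $u\equiv0$ on $\cR$.
\end{prop}

\begin{proof}
Set $\varepsilon(R)=R\|H\|_{2,B_R}$. Given $R_l\to\infty$, the rescalings of $X$ by $R_l^{-1}$ subconverge to a cone. By (ii) and a diagonal argument, we may realize this cone as a blowup limit in such a way that $\varepsilon(R_l)$ subconverges to the value of $\|H\|_{2,B_1}$ on the cone. By Lemma \ref{l:cone}, it follows that $\varepsilon(R)\to0$ as $R\to\infty$.

For $0<\tau\leq1$ consider the bounded function $F=\log(\min\{u,1\}+\tau)$ on $\cR$. By (i) and \eqref{e:adm}, $|\N F|\leq C|H|$ with $C$ independent of $\tau$. Apply \eqref{e:poincare} to $F\chi_\delta$ and let $\delta\to0$. By (iii),
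\begin{equation}\label{e:oscF}
\osc(F,B_R)\leq C\varepsilon(3R).
\end{equation}

Suppose $u\not\equiv0$. Then $u$ has a positive lower bound on some small ball, which lies in $B_{2^{l_0}}$ for some $l_0$. By \eqref{e:oscF}, the average of $F$ over $B_{2^{l_0}}$ is bounded below independently of $\tau$. Summing \eqref{e:oscF} over dyadic radii gives
\[
F_{B_{2^l}}\geq-o(l)\qquad\text{as }l\to\infty,
\]
uniformly in $\tau$. But for $\tau=4^{-l}$, Jensen's inequality and (ii) give
\[
F_{B_{2^l}}\leq\log\big(u_{B_{2^l}}+4^{-l}\big)\leq C-l\log4 .
\]
This is a contradiction for large $l$.
\end{proof}

\subsection{The torsion scale}

\begin{defn}
The \emph{torsion scale} $\sigma(x)$ is the largest $\sigma\in(0,1]$ such that
\[
\|H\|_{4n,B_r(x)}\leq\sigma^{-3/4}r^{-1/4}\qquad\text{for all }0<r\leq\sigma .
\]
\end{defn}

The displayed condition is invariant under rescaling and persists when $\sigma$ is decreased. Since $H$ is smooth, $\sigma$ has a positive lower bound on each compact set.

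\begin{lemma}\label{l:scale}
Suppose $|\RC|\leq n-1$ and $\sigma\geq\sigma_0$ on $B_3(p)$. Then for $r\leq2$ and $1\leq q<\infty$,
\begin{equation}\label{e:log}
\fint_{B_r(p)}e^{c|H|^2}\leq Cr^{-C},\qquad\|H\|_{q,B_r(p)}^2\leq C_q\log(4/r),
\end{equation}
where the constants depend only on $n,Q,\sigma_0$ and, as indicated, $q$.
\end{lemma}

\begin{proof}
Let $y\in B_3(p)$. Since $|d\theta|+|d^*\theta|\leq C(1+|H|^2)$, estimate \eqref{e:moser} with radius $\sigma_0/2$ gives $|\theta(y)|\leq C$. Since $|J|\leq C(1+|H|^3)$ and $4n\geq6$, Proposition \ref{p:osc} gives, for $4s\leq\sigma_0$,
\[
\osc(u,B_s(y))\leq C\big(1+s\|H\|^3_{6,B_{4s}(y)}\big)\leq C(1+s^{1/4})\leq C .
\]
The average of $u$ over $B_{\sigma_0/4}(y)$ is bounded, so summing over dyadic scales gives $u_{B_s(y)}\leq C\log(4/s)$. Now \eqref{e:JN} yields $\fint_{B_s(y)}e^{c|H|^2}\leq Cs^{-C}$ for $y\in B_2(p)$ and $s\leq\sigma_0/40$. This is the first inequality for small $r$, and larger $r$ follow by covering.

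For the second, take $L=C'\log(4/r)$ with $C'$ large. Then $\fint_{B_r(p)}e^{c(|H|^2-L)}\leq C$, so $\|(|H|^2-L)_+\|_{q,B_r(p)}\leq C_q$.
\end{proof}

\begin{prop}\label{p:scale}
Under the hypotheses of Theorem \ref{t:general}, $\sigma(p)\geq\sigma_0(n,\rv,Q)>0$.
\end{prop}

\begin{proof}
Otherwise there are structures $(M_i,g_i,H^{(i)},p_i)$ satisfying the hypotheses with $\sigma(p_i)\to0$. Starting from $y=p_i$, replace $y$ by a point of $B_{\sqrt{\sigma(y)}}(y)$ where $\sigma<\sigma(y)/2$, for as long as such a point exists. The total distance travelled is at most $4\sqrt{\sigma(p_i)}$, so the process stops. We obtain points $x_i\in B_1(p_i)$ with $\sigma_i=\sigma(x_i)\to0$ and $\sigma\geq\sigma_i/2$ on $B_{\sqrt{\sigma_i}}(x_i)$.

Rescale distances by $\sigma_i^{-1}$. By volume comparison, a subsequence converges to a blowup limit, with a smaller value of $\rv$. In the rescaled metrics $\sigma\geq1/2$ on balls about $x_i$ whose radii tend to infinity. By Lemma \ref{l:scale}, for all $q<\infty$ and $R>0$,
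\begin{equation}\label{e:allq}
\limsup_i\|H^{(i)}\|_{q,B_R(x_i)}<\infty .
\end{equation}
By the maximality of $\sigma_i$ there are $r_i\leq2$ with $\|H^{(i)}\|_{4n,B_{r_i}(x_i)}>2^{-3/4}r_i^{-1/4}$. Comparison with \eqref{e:log} shows that $r_i$ is bounded away from zero. Hence
\begin{equation}\label{e:nontrivial}
\liminf_i\|H^{(i)}\|_{4n,B_2(x_i)}>0 .
\end{equation}

By Proposition \ref{p:liouville} and (ii), $u^{(i)}\to0$ in $L^1(B_R(x_i))$ for each $R$. By \eqref{e:allq} the same holds in every $L^q$. Then \eqref{e:adm} shows that $|d\theta^{(i)}|+|d^*\theta^{(i)}|\to0$ in $L^{2n}(B_R(x_i))$ for each $R$. From \eqref{e:moser} and (ii) we get, for every $R\geq2$,
\[
\limsup_i\sup_{B_2(x_i)}|\theta^{(i)}|\leq C\limsup_i\|\theta^{(i)}\|_{2,B_{2R}(x_i)}\leq C/R .
\]
Letting $R\to\infty$, we conclude that $H^{(i)}\to0$ in $L^{4n}(B_2(x_i))$. This contradicts \eqref{e:nontrivial}.
\end{proof}

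\subsection{Proof of Theorem \ref{t:general}}
By Proposition \ref{p:scale} and volume comparison, $\sigma$ is bounded below on $B_5(p)$. So \eqref{e:log} holds at every center $x\in B_2(p)$, and (1) follows. Inserting \eqref{e:log} into \eqref{e:elliptic} with $s=4n$ gives
\[
|H(x)|+r_h(x)\|\N H\|_{4n,B_{r_h(x)/4}(x)}\leq C\sqrt{\log(2/r_h(x))}.
\]
This proves (3). For $q<4$, it follows from \eqref{e:fubini} and \eqref{e:rh}, with $\eta<4-q$, that
\[
\int_{B_1(p)}|\N H|^q\leq C\int_{B_2(p)}r_h^{-q}\log^{q/2}(2/r_h)\leq C_q ,
\]
which is (2).

Finally, if $\dv\hat E$ is bounded, then \eqref{e:bianchi} gives $|du|\leq C(1+|H|^3)$. By the Poincar\'e inequality and \eqref{e:log}, we have $\osc(u,B_r(x))\leq Cr\log^{3/2}(4/r)$ for $x\in B_1(p)$ and $r\leq1$. This is summable over dyadic $r$, so $u(x)\leq u_{B_1(x)}+C\leq C$. We bounded $\theta$ in the proof of Lemma \ref{l:scale}, and (4) follows. \qed

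\section{Applications and examples}

\subsection{Proof of Corollary \ref{c:rigidity}}
Rescale $B_R(p)$ to unit size. The structure remains generalized Einstein. Under the hypotheses of (1), Theorem \ref{t:general}(4) gives $R|H(p)|\leq C$ with $C$ independent of $R$, so $H(p)=0$. Under those of (2), estimate \eqref{e:linearsup} gives
\[
R|H(p)|\leq C\big(R^{-n}\Vol(B_R(p))\big)^{-1/k},
\]
which is the stated inequality. \qed

\subsection{Sharpness of the exponents}
Let $S^k_\epsilon$ be the round sphere of radius $\epsilon$, where $2\leq k\leq n$. On $S^k_\epsilon\times\mathbb R^{n-k}$ set $H=2\sqrt{k-1}\,\epsilon^{-1}dV_{S^k_\epsilon}$. This structure is generalized Einstein with $Q=0$. As $\epsilon\to0$, unit balls have volume comparable to $\epsilon^k$, while $|H|$ is a constant comparable to $\epsilon^{-1}$. So the exponents in \eqref{e:linear}, \eqref{e:linearsup} and Corollary \ref{c:rigidity}(2) cannot be improved.

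Next let $N_\epsilon$ be the Eguchi--Hanson space \cite{EH} with distances scaled by $\epsilon$. Let $\omega_\epsilon$ be its $L^2$ harmonic two-form, normalized by $\sup|\omega_\epsilon|=1$. On $N_\epsilon\times\mathbb R^{n-4}$ take $H=\omega_\epsilon$, or, if $n\geq5$, the three-form $H=\omega_\epsilon\wedge dx^1$. These spaces are uniformly noncollapsed, and with $Q=0$ we have $|\RC|=\frac14|H^2|\leq n-1$. Since $\omega_\epsilon$ is not parallel, scaling shows that for $p$ over the exceptional sphere and $\epsilon$ small,
\[
\int_{B_1(p)}|\N H|^q\geq c\,\epsilon^{4-q}.
\]
Thus for $n\geq4$, Theorem \ref{t:general}(2) fails for every $q>4$.

\end{document}
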